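\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate,fullpage}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{The Optimal Linear Bound for Symbolic Powers in Hibi Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

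\begin{abstract}
Let $R$ be any Hibi ring of dimension $d\geq 3$ over any field, and let $\fp$ be a prime of height $h$. We prove that $\fp^{(hn)}\subseteq\overline{\fp^n}$ and $\fp^{(h(n+d-3))}\subseteq\fp^n$ for all $n$. The coefficient $h$ of $n$ is optimal, and is half of the best one previously known. In characteristic $p$ we also obtain an additive error that is logarithmic in $n$ and independent of $d$. We show that there is no error at all when the Hasse diagram of the poset, with least and greatest elements adjoined, has no $K_4$ minor. These Hibi rings are diagonally $F$-regular. On the other hand, we exhibit a poset with a single top node whose Hibi ring is not diagonally $F$-regular, contrary to a theorem of Page, Smolkin, and Tucker.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a radical ideal whose minimal primes have height at most $h$. If the ambient ring is regular and contains a field, then
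\begin{equation}
I^{(hn)}\subseteq I^n \tag{$\star$}\label{eq:star}
\end{equation}
for every $n\geq 1$, by the theorems of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HH02}. Huneke, Katz, and Validashti \cite{HKV} asked whether the primes of a complete local domain satisfy such a containment once $h$ is replaced by a constant depending only on the ring. Where the answer is known to be positive, the constant is usually much larger than $h$. This suggests a finer problem.

\begin{question}
In which singular rings does \eqref{eq:star} hold with the same coefficient $h$, at least up to an additive constant?
\end{question}

We consider this problem for Hibi rings, the toric rings attached to finite posets in \cite{Hibi}. Carvajal-Rojas and Smolkin \cite{CRS} proved \eqref{eq:star} for primes in \emph{diagonally $F$-regular} rings, which include the Segre product of two polynomial rings. Page, Smolkin, and Tucker \cite{PST} proved the case $n=2$ for all Hibi rings, and studied diagonal $F$-regularity for a restricted class of posets, to which we return below. For arbitrary Hibi rings and arbitrary $n$, the best bound we know of is due to Smolkin: \cite[Theorem B and its proof]{Smo} gives
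\[
\fp^{(2h(n-1)+1)}\subseteq\fp^n
\]
for primes of height $h$. Our main result removes the factor of $2$ for every poset. Write $S_p(n)$ for the sum of the base $p$ digits of $n$, and set $S_0(n)=n$.

\begin{theorema}[\textit{cf.} Theorem \ref{thm:main}]
Let $R$ be a Hibi ring of dimension $d\geq3$ over a field of characteristic $p\geq 0$. Let $I$ be a radical ideal whose minimal primes have height at most $h$, where $h\geq1$. Then for all $n\geq 1$,
\[
I^{(hn)}\subseteq\overline{I^n}
\quad\text{and}\quad
I^{(hn+C)}\subseteq I^n,
\quad\text{where } C=\min\bigl\{h(d-3),\ (h-1)(S_p(n)-2)\bigr\}.
\]
\end{theorema}

\noindent
Hibi rings of smaller dimension are polynomial rings. The exponent $hn+C$ is smaller than Smolkin's by at least $n-1$, and by $h(n-d+1)+1$ or more. The coefficient $h$ cannot be lowered, since for each $h$ there is a prime in a Hibi ring with $\fp^{(hn-h)}\not\subseteq\overline{\fp^n}$ for all $n$ (Example \ref{ex:sharp}). Theorem A gives $\fp^{(dn)}\subseteq\fp^n$ for all primes of all Hibi rings once $n\geq(d-1)(d-3)$. In characteristic $p>0$, it gives \eqref{eq:star} whenever $n$ is a sum of two powers of $p$, and the sharp bound $I^{(hq-h+1)}\subseteq I^q$ for $q=p^e$.

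The method applies to every normal toric ring. Let $\Delta$ be the largest absolute value of the determinant of $d$ primitive ray generators of the defining cone. Hibi rings have $\Delta=1$.

\begin{theoremb}[\textit{cf.} Theorem \ref{thm:toric}]
Let $R$ be a normal toric ring of dimension $d$, and let $I$ and $h$ be as above. Then $I^{(\Delta hn)}\subseteq\overline{I^n}$ and $I^{(\Delta h(n+d-1))}\subseteq I^n$ for all $n$. Over an algebraically closed field, there is a constant $C$ with $I^{(hn+C)}\subseteq I^n$ for all $I$, $h$, and $n$ if and only if $\Delta=1$.
\end{theoremb}

\noindent
This answers the Question for toric rings over algebraically closed fields. For comparison, Luo and Polstra \cite{LP} recently proved $I^{(\lceil h/s\rceil n)}\subseteq\overline{I^n}$ and $I^{(d\lceil h/s\rceil n)}\subseteq I^n$ in every $F$-finite strongly $F$-regular local ring of $F$-signature $s$, together with an analog over $\mathbb C$. Their setting is far more general than ours. For a toric ring, however, $s$ is the volume of a polytope contained in a parallelepiped of volume $1/\Delta$ \cite{WY}, so $\Delta\leq1/s$. The inequality is strict for every singular Hibi ring.

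We also revisit diagonal $F$-regularity. A \emph{top node} of a poset $P$ is an element covering more than one element, and $\widehat P$ is the poset obtained by adjoining a least and a greatest element to $P$.

\begin{theoremc}[\textit{cf.} Theorem \ref{thm:K4} and Example \ref{ex:counter}]
If the Hasse diagram of $\widehat P$ has no $K_4$ minor, then the Hibi ring of $P$ satisfies \eqref{eq:star} over every field, and is diagonally $F$-regular over every perfect field of positive characteristic. There is a poset with exactly one top node whose Hibi ring is not $4$-diagonally $F$-regular over any such field.
\end{theoremc}

\noindent
The first statement covers all posets without top nodes, and many with incomparable top nodes. The second contradicts \cite[Theorem A]{PST}, which asserts diagonal $F$-regularity whenever the top nodes form a chain; we locate the gap in Example \ref{ex:counter}. We do not know whether \eqref{eq:star} itself holds in every Hibi ring. In particular, for the full class of posets in \cite[Theorem A]{PST}, we neither prove nor refute the containment asserted there.

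Our proof starts from the strategy of \cite{CRS,PST}. We write $f\in I^{(hn)}$, approximately, as a product of $n$ fractional powers of $f$, and separate each factor according to the fractional parts of its exponents. One is then left with the task of rounding $n$ points to lattice points without changing their sum. This is not always possible, but an argument in the style of the Shapley--Folkman lemma \cite{Starr} rounds all except $d-1$ of the points, however large $n$ is.

\section{Background}

\begin{setting}\label{set:toric}
Let $k$ be a field and $M=\bZ^d$. Let $\sigma$ be a $d$-dimensional strongly convex rational polyhedral cone in the dual of $M_\bR$, with primitive ray generators $v_\rho$. Set $R=k[\sigma^\vee\cap M]$ and
\[
\Delta=\max|\det(v_{\rho_1},\dots,v_{\rho_d})|.
\]
We call $R$ \emph{unimodular} if $\Delta=1$. Let $I$ be a nonzero proper radical ideal whose minimal primes have height at most $h$, and let $W$ be the complement of their union. Thus $I^{(n)}=I^nW^{-1}R\cap R$.
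\end{setting}

For a family of integers $c=(c_\rho)$, define a polyhedron and a divisorial fractional ideal by
\[
Q(c)=\{y\in M_\bR\mid\pair{y,v_\rho}\geq c_\rho\text{ for all }\rho\},
\qquad
L(c)=\bigoplus_{z\in Q(c)\cap M}kx^z .
\]
For $y\in M_\bR$ we write $c(y)$ for the family $(\floor{\pair{y,v_\rho}})_\rho$, so that $y\in Q(c(y))$.

Let $P$ be a finite poset and $\widehat P=P\cup\{-\infty,\infty\}$. Take $M$ to be the lattice of functions $y\colon\widehat P\to\bZ$ with $y(\infty)=0$, and $\sigma^\vee$ the cone of order-reversing functions. The resulting ring, of dimension $d=|P|+1$, is the \emph{Hibi ring} of $P$. The $v_\rho$ are the functionals $y\mapsto y(i)-y(j)$ for the covering relations $i\lessdot j$ of $\widehat P$. Any $d$ independent ones form a spanning tree of the Hasse diagram. A function vanishing at $\infty$ with integer differences along a spanning tree is integer-valued. Hence Hibi rings are unimodular.

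Suppose that $k$ has characteristic $p>0$, and let $q=p^e$. Then $R^{1/q}=k^{1/q}[\sigma^\vee\cap\frac1qM]$. For $a\in\frac1qM$, let $\pi_a\colon R^{1/q}\to k^{1/q}[M]$ be the $k^{1/q}$-linear map sending $x^u$ to $x^{u+a}$ if $u+a\in M$, and to $0$ otherwise. This map is $R$-linear. An integer that is at least $-\pair{y,v_\rho}$ is at least $-\floor{\pair{y,v_\rho}}$, so
\begin{equation}\label{eq:image}
\pi_{-y}(R^{1/q})\subseteq L(-c(y))\otimes_kk^{1/q}.
\end{equation}

\begin{definition}[\cite{CRS}]
Let $k$ be perfect of characteristic $p>0$. A map $\varphi\in\Hom_R(R^{1/q},R)$ belongs to $\mathcal D^{(n)}_e(R)$ if it lifts, along the multiplication map $R^{\otimes n}\to R$, to an $R^{\otimes n}$-linear map $(R^{\otimes n})^{1/q}\to R^{\otimes n}$. The ring $R$ is \emph{$n$-diagonally $F$-regular} if for each nonzero $g\in R$ there are $e>0$ and $\varphi\in\mathcal D^{(n)}_e(R)$ with $\varphi(g^{1/q})=1$. It is \emph{diagonally $F$-regular} if this holds for every $n$.
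\end{definition}

We use two facts about this situation, both only in Proposition \ref{prop:DFR}. First, it suffices to treat a single $g\neq0$ for which $R_g$ is smooth \cite[Propositions 2.4 and 5.1]{CRS}. Second, $\Hom_R(R^{1/q},R)$ is spanned over $k$ by the $\pi_a$ with $\pair{a,v_\rho}>-1$ for all $\rho$ \cite[Proposition 4.3]{Payne}.

We pass to characteristic zero with the following standard lemma, proved in the appendix.

\begin{lemma}\label{lem:modp}
Fix $\sigma$, $h$, $N$, and $n$. If $I^{(N)}\subseteq I^n$ for all $I$ as in Setting \ref{set:toric} whenever $k$ is finite, then the same holds whenever $k$ has characteristic zero.
\end{lemma}

\section{Symbolic Powers on Toric Varieties}

In this section we work in Setting \ref{set:toric}, with $k$ any field of characteristic $p>0$. We begin with a version of the pigeonhole argument of \cite{HH02}.

\begin{lemma}\label{lem:local}\leavevmode
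\begin{enumerate}[(a)]
\item There is an $r\geq0$ such that $I^{(a+h-1)q+r}\,W^{-1}R\subseteq(I^a)^{[q]}\,W^{-1}R$ for all $a\geq1$ and all $q$.
\item If $q>1$ and $f\in I^{(hq-h+1)}$, then $\psi(f^{1/q})\in I$ for all $\psi\in\Hom_R(R^{1/q},R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements can be checked in the localization $(A,\fm)$ of $R$ at each minimal prime of $I$, where $IA=\fm$.

For (a), pass to the faithfully flat extension $A[t]_{\fm A[t]}$ to make the residue field infinite. Then $\fm$ has a reduction $\mathfrak b$ generated by $h$ elements, so there is an $r$ with $\fm^{j+r}\subseteq\mathfrak b^j$ for all $j$. If $e_1+\dots+e_h=(a+h-1)q$, then $\sum_i\floor{e_i/q}>a-1$. Hence $\mathfrak b^{(a+h-1)q}\subseteq(\mathfrak b^a)^{[q]}$.

For (b), suppose that $\psi(f^{1/q})$ is a unit of $A$, and rescale $\psi$ so that this unit is $1$. Define $\psi_j\colon A^{1/q^j}\to A$ by $\psi_1=\psi$ and $\psi_{j+1}=\psi\circ\psi_j^{1/q}$. Put $t_j=1+q+\dots+q^{j-1}$. By induction $\psi_j(f^{t_j/q^j})=1$, so $f^{t_j}\notin\fm^{[q^j]}$. But $f^{t_j}\in\fm^{hq^j-h+t_j}$, which contradicts (a) once $t_j\geq h+r$.
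\end{proof}

Let $Y_q=\frac1qM\cap[0,1)^d$. Given $n\geq1$ and $u\in M$, let $T_q(u)$ be the set of tuples $(y_1,\dots,y_n)$ with $y_1,\dots,y_{n-1}\in Y_q$ and $y_1+\dots+y_n=u/q$. Checking on monomials, we see that for all $g_1,\dots,g_n\in R^{1/q}$,
\begin{equation}\label{eq:product}
\pi_{-u/q}(g_1\cdots g_n)=\sum_{(y_1,\dots,y_n)\in T_q(u)}\pi_{-y_1}(g_1)\cdots\pi_{-y_n}(g_n).
\end{equation}

\begin{lemma}\label{lem:limit}
Fix $n$ and $u$. For $q\gg0$, every $(y_1,\dots,y_n)\in T_q(u)$ satisfies $0\in Q(c(y_1))+\dots+Q(c(y_n))$.
\end{lemma}

\begin{proof}
The $y_m$ lie in a bounded set independent of $q$, so only finitely many such Minkowski sums occur. Each is a polyhedron, and hence closed. Those not containing $0$ therefore miss a fixed neighborhood of $0$. The sum attached to an element of $T_q(u)$ contains $u/q$, which lies in this neighborhood for $q\gg0$.
\end{proof}

For $a\geq1$, set
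\[
L_a(c)=\{\gamma\in L(c)\mid w\gamma\in I^aL(c)\text{ for some }w\in W\}.
\]
Since $L(0)=R$ and $L(c)L(c')\subseteq L(c+c')$, we have
\begin{equation}\label{eq:rules}
L_a(c)L(c')\subseteq L_a(c+c'),
\qquad
x^zL_a(-c)\subseteq L_a(0)=I^{(a)}\ \text{ for } z\in Q(c)\cap M.
\end{equation}
The next proposition is our substitute for the subadditivity of test ideals.

\begin{proposition}\label{prop:key}
Let $a_1,\dots,a_n\geq1$ and $N=\sum_m(a_m+h-1)$. Then
\[
I^{(N)}\subseteq\sum L_{a_1}(-c_1)\cdots L_{a_n}(-c_n),
\]
where the sum runs over all $(c_1,\dots,c_n)$ with $0\in Q(c_1)+\dots+Q(c_n)$.
\end{proposition}

\begin{proof}
Call the right side $J$, and let $0\neq f\in I^{(N)}$. Take $r$ from Lemma \ref{lem:local}, set $b=n(r+1)$, and fix a monomial $x^u$ occurring in $f^b$. Choose $q$ so large that Lemma \ref{lem:limit} applies and no other exponent of $f^b$ is congruent to $u$ modulo $qM$. Then $\lambda=\pi_{-u/q}(f^{b/q})$ is a nonzero element of $k^{1/q}$.

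The integers $\lceil((a_m+h-1)q+r)/N\rceil$ have sum at most $q+b$. So we can choose integers $e_m$ with
\[
Ne_m\geq(a_m+h-1)q+r,\qquad e_1+\dots+e_n=q+b.
\]
Put $g_m=f^{e_m/q}$. By Lemma \ref{lem:local}(a), there is a $w\in W$ with $w^qf^{e_m}\in(I^{a_m})^{[q]}$ for all $m$. In other words, $wg_m\in I^{a_m}R^{1/q}$. Now \eqref{eq:image} gives
\[
w\,\pi_{-y}(g_m)\in I^{a_m}L(-c(y))\otimes_kk^{1/q}
\]
for every $y\in\frac1qM$. Expanding in a basis of $k^{1/q}$ over $k$, we find that $\pi_{-y}(g_m)$ lies in $L_{a_m}(-c(y))\otimes_kk^{1/q}$.

Since $g_1\cdots g_n=f\cdot f^{b/q}$, the left side of \eqref{eq:product} equals $\lambda f$. By Lemma \ref{lem:limit}, the right side lies in $J\otimes_kk^{1/q}$. Therefore $f\in(J\otimes_kk^{1/q})\cap k[M]=J$.
\end{proof}

\section{The combinatorial problem}

Proposition \ref{prop:key} leads to the following condition on $\sigma$.

\begin{definition}
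We say that $\sigma$ satisfies $(\mathrm D_n)$ if, for all $c_1,\dots,c_n$, every point of $M$ in $Q(c_1)+\dots+Q(c_n)$ can be written as $z_1+\dots+z_n$ with $z_m\in Q(c_m)\cap M$.
\end{definition}

Part (b) below recasts the criterion of \cite[Theorem 3.4]{PST} in these terms.

\begin{proposition}\label{prop:DFR}
Work in Setting \ref{set:toric}.
\begin{enumerate}[(a)]
\item If $\sigma$ satisfies $(\mathrm D_n)$, then $I^{(hn)}\subseteq I^n$.
\item If $k$ is perfect of positive characteristic, then $R$ is $n$-diagonally $F$-regular if and only if $\sigma$ satisfies $(\mathrm D_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), we may assume $p>0$ by Lemma \ref{lem:modp}. Apply Proposition \ref{prop:key} with all $a_m=1$. Given $(c_1,\dots,c_n)$ as there, write $0=\sum z_m$ with $z_m\in Q(c_m)\cap M$. Then $\prod L_1(-c_m)=\prod x^{z_m}L_1(-c_m)\subseteq I^n$ by \eqref{eq:rules}.

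For (b), first assume $(\mathrm D_n)$. Let $u$ be a lattice point in the interior of $\sigma^\vee$, so that $R_{x^u}=k[M]$ is smooth, and take $q\gg0$. By Lemma \ref{lem:limit}, for each tuple in $T_q(u)$ we can choose $z_m\in Q(c(y_m))\cap M$ with sum $0$. By \eqref{eq:image}, the map
\[
\sum_{T_q(u)}x^{z_1}\pi_{-y_1}\otimes\dots\otimes x^{z_n}\pi_{-y_n}
\]
sends $(R^{\otimes n})^{1/q}$ into $R^{\otimes n}$. By \eqref{eq:product}, it lifts $\pi_{-u/q}$. As $\pi_{-u/q}(x^{u/q})=1$, the ring $R$ is $n$-diagonally $F$-regular.

Conversely, suppose $R$ is $n$-diagonally $F$-regular. Let $z=\sum y_m\in M$ with $y_m\in Q(c_m)$. We may take the $y_m$ rational. After translating each pair $(y_m,Q(c_m))$ by a lattice point, we may also assume $y_m\in\sigma^\vee$. Choose $D\geq1$ with all $Dy_m\in M$, and choose $\varphi\in\mathcal D^{(n)}_e(R)$ with $\varphi(x^{Dz/q})=1$. Let $0\leq j<D$ be such that $D$ divides $q+j$, and set
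\[
y_1'=\tfrac{q+j}{q}\,y_1+\tfrac{D-j}{q}\,z,\qquad y_m'=\tfrac{q+j}{q}\,y_m\quad(m\geq2).
\]
Then $y'_m\in Q(c_m)\cap\sigma^\vee\cap\frac1qM$ and $\varphi(\prod x^{y'_m})=x^z$. A lift of $\varphi$ to the toric ring $R^{\otimes n}$ is a linear combination of maps $\pi_{a_1}\otimes\dots\otimes\pi_{a_n}$ with all $\pair{a_m,v_\rho}>-1$. For at least one of these maps, the points $z_m=y'_m+a_m$ must lie in $M$ and have sum $z$. Since $\pair{z_m,v_\rho}$ is an integer exceeding $c_{m,\rho}-1$, we have $z_m\in Q(c_m)$.
\end{proof}

We will see that $(\mathrm D_n)$ can fail for Hibi rings. The next lemma says how much of it survives. Part (a) is the argument of \cite[Theorem 1.1]{CHPTW}, and part (b) is due to Baum and Trotter \cite{BT}. Part (c) is the Shapley--Folkman step.

\begin{lemma}\label{lem:round}
Suppose that $\Delta=1$.
\begin{enumerate}[(a)]
\item The cone $\sigma$ satisfies $(\mathrm D_2)$.
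\item Every point of $Q(nc)\cap M$ is a sum of $n$ points of $Q(c)\cap M$.
\item Let $d\geq3$, $n\geq2$, and $\ell=n+d-3$, and suppose $0\in Q(c_1)+\dots+Q(c_\ell)$. Then there is a partition of $\{1,\dots,\ell\}$ into nonempty sets $B_1,\dots,B_n$, and there are points $z_j\in Q(\sum_{m\in B_j}c_m)\cap M$, with $z_1+\dots+z_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta=1$, a point that pairs integrally with $d$ independent $v_\rho$ belongs to $M$.

(a) Let $z\in(Q(c)+Q(c'))\cap M$. The inequalities $c_\rho\leq\pair{y,v_\rho}\leq\pair{z,v_\rho}-c'_\rho$ define a nonempty polytope. Any vertex $y$ of it lies in $M$, and $z=y+(z-y)$ is the required decomposition.

(b) We have $Q(nc)\subseteq Q(c)+Q((n-1)c)$, so this follows from (a) by induction.

(c) Fix $0\neq\xi\in\sigma^\vee$, and consider the nonempty polyhedron
\[
\Bigl\{(y_1,\dots,y_\ell,t)\Bigm| y_m\in Q(c_m),\ t\geq0,\ y_1+\dots+y_\ell+t\xi=0\Bigr\}.
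\]
For each $\rho$, the numbers $\pair{y_m,v_\rho}$ and $t\pair{\xi,v_\rho}$ are bounded below and have sum zero. So the polyhedron is bounded. Choose a vertex at which $t$ is maximal, and set
\[
V_m=\{w\in M_\bR\mid\pair{w,v_\rho}=0\text{ whenever }\pair{y_m,v_\rho}=c_{m,\rho}\}.
\]
If $w_m\in V_m$, then $y_m\pm\varepsilon w_m\in Q(c_m)$ for small $\varepsilon>0$. Because we are at a vertex, $\sum w_m=0$ forces every $w_m$ to vanish. Because $t$ is maximal, $\sum w_m=\xi$ is impossible: otherwise we could replace $y_m$ by $y_m-\varepsilon w_m$ and $t$ by $t+\varepsilon$. Thus the sum of the $V_m$ is direct and is a proper subspace, and
\[
\sum_m\dim V_m\leq d-1.
\]

Choose a set $B$ of exactly $d-1$ indices containing every $m$ with $V_m\neq0$. The other $n-2$ points $y_m$ lie in $M$; we make each of their indices a block of the partition. Add $t\xi$ to one $y_m$ with $m\in B$, which keeps that point in $Q(c_m)$. The $y_m$ now have sum $0$, so $z=\sum_{m\in B}y_m$ lies in $M$. Split $B$ into two nonempty sets $B'$ and $B''$. Then $z\in Q(\sum_{m\in B'}c_m)+Q(\sum_{m\in B''}c_m)$, and (a) supplies the last two lattice points.
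\end{proof}

For Hibi rings, $(\mathrm D_n)$ is a statement about graphs. Call a finite connected loopless directed graph $G$ \emph{decomposable} if it has the following property. Suppose $y_1,\dots,y_n$ are real functions on the vertices whose sum $z$ is integer-valued, and $c_m(e)$ are integers such that
\begin{equation}\label{eq:arcs}
y_m(i)-y_m(j)\geq c_m(e)\qquad\text{for every $m$ and every arc }e\colon i\to j.
\end{equation}
Then there are integer-valued functions $z_1,\dots,z_n$ with sum $z$ that satisfy the same inequalities. Orient the Hasse diagram of $\widehat P$ upward. If it is decomposable, then the cone of the Hibi ring satisfies $(\mathrm D_n)$ for all $n$, as one sees by replacing $z_m$ with $z_m-z_m(\infty)$.

Part (c) of the next lemma uses the relation between unimodular systems and Minkowski sums studied by Danilov and Koshevoy \cite{DK}.

\begin{lemma}\label{lem:graphs}
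A graph $G$ as above is decomposable in each of the following cases.
\begin{enumerate}[(a)]
\item $G$ is obtained from a decomposable graph by duplicating an arc.
\item $G$ is obtained from a decomposable graph by replacing an arc $i\to j$ with a path $i\to v\to j$ through a new vertex $v$.
\item The underlying undirected graph of $G$ is outerplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace the two bounds on the parallel arcs by their maximum.

For (b), let $c_m$ and $c'_m$ be the bounds on $i\to v$ and $v\to j$. Solve the problem on the smaller graph with the bound $c_m+c'_m$ on $i\to j$. The intervals $[z_m(j)+c'_m,\ z_m(i)-c_m]$ are nonempty and have integer endpoints. Summing \eqref{eq:arcs} over $m$ shows that their Minkowski sum contains $z(v)$. Hence we can choose integers $z_m(v)$ in them with sum $z(v)$.

For (c), place the vertices $0,1,\dots,s$ in order around a circle so that the arcs are noncrossing chords. We may assume $y_m(0)=0$ for all $m$: subtract these constants, and add the integer $z(0)$ to $z_1$ at the end. Consider the tuples $(y'_m)$ with sum $z$ such that $y'_m(0)=0$ and
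\[
\floor{y_m(i)-y_m(j)}\leq y'_m(i)-y'_m(j)\leq\lceil y_m(i)-y_m(j)\rceil
\]
on every arc. They form a polytope, and all of them satisfy \eqref{eq:arcs}. Replace $(y_m)$ by a vertex of this polytope.

Let $G_m$ be the spanning subgraph formed by the arcs along which $y_m$ has integer difference. Let $V_m$ be the space of functions that vanish at $0$ and are constant on each component of $G_m$. The fractional part $\{y_m\}$ lies in $V_m$. Since we are at a vertex, the sum of the $V_m$ is direct.

Paths in different components of $G_m$ do not cross. So if $B$ is a component not containing $0$, then the interval $[\min B,\max B]$ is a union of components. These intervals have distinct left endpoints, so their indicator functions form a basis of $V_m$. Taking all $m$ together, we obtain a linearly independent family of indicator functions of intervals. Its matrix has consecutive ones in each column, and is therefore totally unimodular. Hence the integer-valued function $\sum_m\{y_m\}$ has integer coordinates with respect to this family. It follows that each $\{y_m\}$ is integer-valued, and so is each $y_m$.
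\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
Work in Setting \ref{set:toric}, with $R$ unimodular of dimension $d\geq3$ and $k$ of characteristic $p\geq0$. Then for all $n\geq1$:
\begin{enumerate}[(a)]
\item $I^{(h(n+d-3))}\subseteq I^n$;
\item $I^{(hn)}\subseteq\overline{I^n}$;
\item $I^{(hn+(h-1)(S_p(n)-2))}\subseteq I^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $n\geq2$ and, by Lemma \ref{lem:modp}, that $p>0$. Set $\ell=n+d-3$. By Proposition \ref{prop:key}, each element of $I^{(h\ell)}$ is a sum of products $\gamma_1\cdots\gamma_\ell$ with $\gamma_m\in L_1(-c_m)$ and $0\in\sum Q(c_m)$. For such a product, choose $B_j$ and $z_j$ as in Lemma \ref{lem:round}(c). Then
\[
\gamma_1\cdots\gamma_\ell=\prod_{j=1}^n\Bigl(x^{z_j}\prod_{m\in B_j}\gamma_m\Bigr).
\]
Each $B_j$ is nonempty, so each of the $n$ factors lies in $I$ by \eqref{eq:rules}.

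(b) If $f\in I^{(hn)}$, then (a) gives $f^j\in I^{(hnj)}\subseteq I^{nj-d+3}$ for $j\gg0$. Letting $j\to\infty$, we get $\nu(f)\geq n\nu(I)$ for every discrete valuation $\nu$ that is nonnegative on $R$. Hence $f\in\overline{I^n}$.

(c) Since $S_p(n)\leq n$ for every prime $p$, Lemma \ref{lem:modp} again lets us assume $p>0$. Put $N(n)=hn+(h-1)(S_p(n)-2)$. We induct on $S_p(n)$. The case $n=1$ is trivial.

Suppose that $n=q>1$ is a power of $p$, and let $f\in I^{(hq-h+1)}$. Write $f^{1/q}=\sum_{y\in Y_q}x^y\gamma_y$, where $\gamma_y=\pi_{-y}(f^{1/q})$. Then
\[
f=\sum_{y\in Y_q}x^{qy}\gamma_y^{\,q}.
\]
Fix $y$. Since $qy\in Q(qc(y))\cap M$, Lemma \ref{lem:round}(b) gives $qy=z_1+\dots+z_q$ with $z_i\in Q(c(y))\cap M$. By \eqref{eq:image}, the map $x^{z_i}\pi_{-y}$ sends $R^{1/q}$ into $R\otimes_kk^{1/q}$. Applying Lemma \ref{lem:local}(b) to its coordinates in a basis of $k^{1/q}$ over $k$, we get $x^{z_i}\gamma_y\in I\otimes_kk^{1/q}$. So $x^{qy}\gamma_y^{\,q}=\prod_i(x^{z_i}\gamma_y)$ lies in $I^q\otimes_kk^{1/q}$ for every $y$, and $f\in I^q$.

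Now suppose $S_p(n)\geq2$. Write $n=q+n'$ with $q$ a power of $p$ and $S_p(n')=S_p(n)-1$. Proposition \ref{prop:key}, Lemma \ref{lem:round}(a), and \eqref{eq:rules} give
\[
I^{(a+b+2h-2)}\subseteq I^{(a)}I^{(b)}\qquad\text{for all }a,b\geq1,
\]
a slightly sharper form of the recursion used in \cite{Smo}. Since $N(n)=N(q)+N(n')+2h-2$, we conclude that $I^{(N(n))}\subseteq I^qI^{n'}=I^n$.
\end{proof}

\begin{corollary}
Let $R$ be a Hibi ring of dimension $d\geq3$ over any field. Then $\fp^{(dn)}\subseteq\fp^n$ for every prime $\fp$ and every $n\geq(d-1)(d-3)$.
\end{corollary}

\begin{proof}
This is clear if $\fp$ is zero or maximal. Otherwise, use Theorem \ref{thm:main}(a) with $h=d-1$.
\end{proof}

\begin{example}\label{ex:sharp}
The Hibi ring of an antichain with $h$ elements is generated by the monomials $t\prod_{i\in S}x_i$ for $S\subseteq\{1,\dots,h\}$. Those with $S\neq\varnothing$ generate a prime $\fp$ of height $h$. We have $R_t=k[t^{\pm1},x_1,\dots,x_h]$ and $\fp R_t=(x_1,\dots,x_h)$. Hence $f=tx_1\cdots x_h$ lies in $\fp^{(h)}$, and $f^{n-1}\in\fp^{(hn-h)}$. The $t$-adic valuation is $n-1$ on $f^{n-1}$ and is at least $n$ on $\fp^n$. So $\fp^{(hn-h)}\not\subseteq\overline{\fp^n}$ for every $n$. In particular, Theorem \ref{thm:main}(c) is sharp when $n$ is a power of $p$.
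\end{example}

Next we drop the assumption that $R$ is unimodular.

\begin{theorem}\label{thm:toric}
Work in Setting \ref{set:toric}.
\begin{enumerate}[(a)]
\item For all $n\geq1$, we have $I^{(\Delta hn)}\subseteq\overline{I^n}$ and $I^{(\Delta h(n+d-1))}\subseteq I^n$.
\item Suppose $k$ is algebraically closed and $\Delta>1$. Then there is a prime $\fp$ of height one for which no constant $C$ satisfies $\fp^{(n+C)}\subseteq\overline{\fp^n}$ for all $n$.
\end{enumerate}
\end{theorem}

Theorem B follows from this and Theorem \ref{thm:main}, as a unimodular ring with $d\leq2$ is a polynomial ring.

\begin{proof}
(a) Suppose first that $p>0$. Let $\nu$ be a discrete valuation that is nonnegative on $R$, and extend $z\mapsto\nu(x^z)$ to a linear function $\lambda$ on $M_\bR$. As $\lambda\geq0$ on $\sigma^\vee$, its minimum on $Q(c)$ is attained at a vertex $\delta$. By Cramer's rule, $D\delta\in M$ for some $1\leq D\leq\Delta$. For $\gamma\in L_1(-c)$ we have $x^{D\delta}\gamma^D\in I$ by \eqref{eq:rules}. Therefore
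\[
\nu(\gamma)+\lambda(y)\geq\nu(I)/\Delta\qquad\text{for all }y\in Q(c).
\]
Apply Proposition \ref{prop:key} with $\Delta n$ factors and all $a_m=1$. For each resulting product, sum this inequality over points $y_m\in Q(c_m)$ with $\sum y_m=0$. We obtain $\nu(I^{(\Delta hn)})\geq n\nu(I)$, which proves the first containment.

The second now follows from the containment $\overline{I^{n+d-1}}\subseteq I^n$. To see the latter, extend $k$ to an infinite field and localize, so that $I$ has a reduction generated by $d$ elements. Toric rings are $F$-regular, so the tight closure Brian\c{c}on--Skoda theorem \cite[Theorem 5.4]{HH90} applies.

In characteristic zero, the second containment follows from Lemma \ref{lem:modp}. It implies the first as in the proof of Theorem \ref{thm:main}(b).

(b) Choose $d$ independent ray generators $v_1,\dots,v_d$ that are not a lattice basis. There is a rational point $y\notin M$ with all $\pair{y,v_i}\in\bZ$. Put $c=c(y)$ and $v=\sum v_i$. Every $z\in Q(c)\cap M$ differs from $y$, and so satisfies $\pair{z,v}\geq\pair{y,v}+1$.

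Take module generators of $L(-c)$, together with their products with algebra generators of $R$. On the smooth locus of $\operatorname{Spec}R$, these sections generate a line bundle and define an immersion into projective space. Since $\Delta>1$ forces $d\geq2$, Bertini's theorem shows that a general linear combination $\theta$ of them vanishes along a reduced and irreducible divisor. As $R$ is normal, $\fp=\theta L(c)$ is a prime of height one, and $\fp^{(j)}=\theta^jL(jc)$.

Let $\nu$ be the monomial valuation given by $v$, and set $\beta=\nu(\theta)+\pair{y,v}$. Then $\nu(\fp)\geq\beta+1$. Whenever $jy\in M$, the element $\theta^jx^{jy}$ of $\fp^{(j)}$ has value $j\beta$. So $\fp^{(j)}\subseteq\overline{\fp^{j-C}}$ would give $j\beta\geq(j-C)(\beta+1)$, which fails for $j\gg0$.
\end{proof}

We finish with the Hibi rings for which we can remove the additive constant.

\begin{theorem}\label{thm:K4}
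Suppose that the Hasse diagram of $\widehat P$ has no $K_4$ minor, and let $R$ be the Hibi ring of $P$ over $k$. Then \eqref{eq:star} holds for all radical ideals of $R$ and all $n$. If $k$ is perfect of positive characteristic, then $R$ is diagonally $F$-regular.
\end{theorem}

\begin{proof}
Let $G$ be an acyclic directed graph with exactly one source, exactly one sink, and no $K_4$ minor. By Proposition \ref{prop:DFR}, it suffices to show that every such $G$ is decomposable. We induct on the number of arcs. Undoing either operation of Lemma \ref{lem:graphs}(a) and (b) preserves our hypotheses. So we may assume that the underlying graph is simple, and that every vertex other than the source and the sink has degree at least $3$. By Lemma \ref{lem:graphs}(c), it is enough to prove that $G$ is outerplanar.

Suppose not. Having no $K_4$ minor, $G$ must contain a subdivision of $K_{2,3}$. That is, there are vertices $a$ and $b$ joined by three internally disjoint paths with nonempty interiors. These interiors lie in distinct components of $G-\{a,b\}$, since a path joining two of them would produce a $K_4$ minor. One of these three components, say $H$, contains neither the source nor the sink.

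Let $G'$ be the simple graph induced on $H\cup\{a,b\}$, with the edge $ab$ added if it is absent. Then $G'$ is a minor of $G$, and every vertex of $H$ has degree at least $3$ in $G'$. In particular, $G'$ has at least four vertices. An edge-maximal graph without a $K_4$ minor is built from triangles by pasting along edges \cite[Proposition 7.3.1]{Diestel}. If it has at least four vertices, it therefore has two nonadjacent vertices of degree $2$. Hence $G'$ has two nonadjacent vertices of degree at most $2$. They can only be $a$ and $b$, which are adjacent. This is a contradiction.
\end{proof}

\begin{example}
If $P$ has no top nodes, then deleting $\infty$ from the Hasse diagram of $\widehat P$ leaves a tree, so there is no $K_4$ minor. Theorem \ref{thm:K4} also applies to a disjoint union of any number of copies of the poset $\{a,b<c\}$, since its diagram is series-parallel. Here the top nodes are pairwise incomparable.
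\end{example}

\begin{example}\label{ex:counter}
Let $\Lambda$ range over the six two-element subsets of $\{1,2,3,4\}$. Let $P$ consist of the thirteen elements $v$, $a_\Lambda$, $b_\Lambda$, with the relations $a_\Lambda<v$ and $a_\Lambda<b_\Lambda$. Its only top node is $v$. For $1\leq m\leq4$, define an order-reversing function $y_m$ by $y_m(-\infty)=1$, $y_m(v)=\frac12$, $y_m(\infty)=0$, and
\[
\bigl(y_m(a_\Lambda),\,y_m(b_\Lambda)\bigr)=
\begin{cases}
(\tfrac12,\,0), & m\in\Lambda,\\
(1,\,1), & m\notin\Lambda.
\end{cases}
\]
The sum $z=\sum y_m$ is integer-valued, with $z(v)=2$ and $z(a_\Lambda)=3$.

Suppose that $z=\sum z_m$ with $z_m\in Q(c(y_m))\cap M$. Then each $z_m$ is order-reversing, and $z_m(b_\Lambda)\geq1$ for $m\notin\Lambda$. The nonnegative integers $z_m(v)$ have sum $2$, so some $\Lambda$ contains every $m$ with $z_m(v)>0$. For this $\Lambda$,
\[
3=\sum_{m=1}^4z_m(a_\Lambda)\geq\sum_{m\in\Lambda}z_m(v)+\sum_{m\notin\Lambda}z_m(b_\Lambda)\geq4.
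\]
So $(\mathrm D_4)$ fails. By Proposition \ref{prop:DFR}, the Hibi ring of $P$ is not $4$-diagonally $F$-regular over any perfect field of positive characteristic.

This contradicts \cite[Theorem A]{PST}. The gap is in the last paragraph of the proof of \cite[Theorem 5.1]{PST}. In the notation there, the argument uses $\delta_{d,m}\geq0$ at the element $v_d$ to which a new node is attached, but \cite[Proposition 4.1]{PST} provides this inequality only at maximal elements. For posets without top nodes the inequality is preserved by the induction, so that case is unaffected.
\end{example}

\begin{example}
The hypothesis of Theorem \ref{thm:K4} is not necessary. Let $P=\{v_1,v_2<v_3,v_4\}$, so that the Hasse diagram of $\widehat P$ is a subdivision of $K_4$. We show that it is decomposable.

Given $y_m$ as in \eqref{eq:arcs}, normalize so that $y_m(v_2)=0$, and put $t_m=y_m(v_1)$. Consider the largest values that \eqref{eq:arcs} permits at $v_3$, $v_4$, and $\infty$, and the smallest value it permits at $-\infty$, as functions of $t_m$. Each is a minimum or maximum of integer constants and integer translates of $t_m$. So each is integer-valued at integers, and affine of slope $0$ or $1$ between consecutive integers. Summing over $m$ and comparing with $z$ gives four inequalities satisfied by $(t_m)$. It suffices to round the $t_m$ while preserving their sum and these inequalities. Indeed, we can then choose integer values at $\pm\infty$, and afterwards at $v_3$ and $v_4$ by the interval argument of Lemma \ref{lem:graphs}(b).

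Translate the $t_m$ by integers to get $\xi_m\in[0,1]$. Since $\sum\xi_m$ is a fixed integer, each inequality can be written as $\sum_{m\in\Lambda}\xi_m\leq b$ with $b\in\bZ$. Minimize the left side of the fourth inequality subject to the other constraints. At an optimal vertex, the number $j$ of nonintegral $\xi_m$ is at most $4$. Suppose $j>0$, and let $s\in\bZ$ be the sum of these coordinates. If $s=1$ or $s=j-1$, then every rounding of them with sum $s$ preserves all four inequalities. Otherwise $(j,s)=(4,2)$. In that case there are six roundings, and each inequality excludes at most one. So a suitable rounding always exists.

Thus this Hibi ring satisfies both conclusions of Theorem \ref{thm:K4}. It is the ring proposed for \cite[Theorem C]{PST} as failing to be $3$-diagonally $F$-regular. For $q>3$, the system in \cite[Figure 3]{PST} does in fact have a solution: take $\delta_{2,1}=\delta_{4,3}=1$, and all other $\delta_{i,m}$ equal to $0$.
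\end{example}

\appendix
\section{Proof of Lemma \ref{lem:modp}}

Let $k$ have characteristic zero, and suppose that $f\in I^{(N)}\setminus I^n$. Choose $w\in W$ with $wf\in I^N$. There is a finitely generated $\bZ$-subalgebra $A\subseteq k$ such that $R_A=A[\sigma^\vee\cap M]$ contains $f$, $w$, and generators of $I$, and such that $wf\in I_A^N$, where $I_A\subseteq R_A$ is the ideal with those generators. After inverting a nonzero element of $A$, we may assume the following.
\begin{enumerate}[(i)]
\item The modules $R_A/I_A$, $R_A/(I_A,w)$, $R_A/(I_A^n,f)$, and $(I_A^n,f)/I_A^n$ are free over $A$. This is generic freeness.
\item Every fiber of $R_A/I_A$ over $A$ is geometrically reduced, and all of its irreducible components have dimension at least $d-h$. Both properties hold for the generic fiber, and both are constructible \cite[\S\S9.5, 9.7]{EGA}.
\end{enumerate}

Let $\kappa$ be the residue field of a maximal ideal of $A$, which is finite. By (ii), the image $I_\kappa$ of $I_A$ in $R_\kappa=\kappa[\sigma^\vee\cap M]$ is radical, and its minimal primes have height at most $h$. By (i), $R_A/I_A$ embeds in $R/I$, so multiplication by $w$ on $R_A/I_A$ is injective. Its cokernel is free, so $w$ remains a nonzerodivisor on $R_\kappa/I_\kappa$. Hence the image of $f$ lies in $I_\kappa^{(N)}$.

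Finally, $(I_A^n,f)/I_A^n$ is a nonzero free direct summand of the $A$-module $R_A/I_A^n$. So the image of $f$ does not lie in $I_\kappa^n$. This contradicts the hypothesis for the field $\kappa$. \qed

\end{document}
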